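\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Level bands and the Jones--Kawamuro inequality]
{Level bands and the Jones--Kawamuro inequality in planar open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ito's inequality between the self-linking numbers and
the braid indices of closed braids in planar open books. The main new step is an
elementary lemma: any band joining two closed braids can be made level by
stabilizing one braid positively and the other negatively. The Jones--Kawamuro
conjecture for $S^3$ is not assumed, and follows as a special case.
\end{abstract}

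\maketitle

\section{Introduction}

The exponent sum $w$ of a closed braid in $S^3$ is not a link invariant, but
Jones \cite{j} suggested that it becomes one when the number $n$ of strands is
minimal. Kawamuro \cite{k} conjectured more generally that closed braids
$\alpha,\beta$ representing an oriented link $L$ of braid index $b(L)$ satisfy
\begin{equation}\label{eqn:JK}
|w(\alpha)-w(\beta)|\le n(\alpha)+n(\beta)-2b(L).
\end{equation}
This was proved by Dynnikov and Prasolov \cite{dp}, using bypasses for
rectangular diagrams, and by LaFountain and Menasco \cite{lm}, using braid
foliations. By Bennequin's formula $sl=w-n$ \cite{be}, it is a statement about
the self-linking number, and in that form Ito \cite{i} extended it to open books.

To state his theorem, let $(S,\phi)$ be an open book of a $3$-manifold $M$ with
binding $B$. A \emph{closed braid} is an oriented link in $M-B$ positively
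transverse to the pages. It meets each page in $n$ points, and we regard it as a
transverse link in the supported contact structure. Fix a component $C$ of $B$
and put
\[ N=(M-B)\cup C. \]
Two links are \emph{$C$-isotopic} if they are isotopic in $N$. Let $b_C(L)$ be
the least value of $n$ among closed braids $C$-isotopic to $L$. There are two
assumptions on the open book.
\begin{description}
\item[Planar] $S$ has genus zero.
\item[FDTC] The fractional Dehn twist coefficient \cite{hkm} satisfies
$|c(\phi,C)|>1$. By convention this holds when $S$ is a disc.
\end{description}

\begin{theorem}[{Ito \cite[Theorem 1.3]{i}}]\label{theorem:main}
Assume {\bf [Planar]} and {\bf [FDTC]}, and let $L\subset M-B$ be a
null-homologous oriented link. Any closed braids $\alpha,\beta$ that are
$C$-isotopic to $L$ satisfy
\[ |sl(\alpha)-sl(\beta)|\le 2\bigl(\max\{n(\alpha),n(\beta)\}-b_C(L)\bigr). \]
\end{theorem}

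We prove it in the one-sided form
\begin{equation}\label{eqn:mu}
\mu(\alpha,\beta):=2n(\beta)+sl(\beta)-sl(\alpha)\ \ge\ 2b_C(L).
\end{equation}
When $S$ is a disc, (\ref{eqn:mu}) for the two orders of $\alpha,\beta$ is
exactly (\ref{eqn:JK}).

The plan is that of \cite{lm,i}: find embedded annuli between the two braids,
and then simplify the foliation cut on them by the pages. Both halves become
shorter.

In \cite{lm,i} the annuli are obtained by foliating auxiliary surfaces and
reducing them through stabilizations, destabilizations, exchange moves and
microflypes. We replace that construction by a lemma about bands
(Lemma~\ref{lemma:band}), whose proof involves no foliation.

The same lemma gives something extra: each annulus contains a leaf joining its
two boundary components. This removes the two exceptional cases of the second
half. A linking number in $S^3$ now shows that every closed leaf can be erased,
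which replaces \cite[Section 5]{i}. The Euler characteristic count becomes a
strict inequality, so the tilings with alternating signs, treated separately in
\cite{lm,i}, never occur. We need no classification of tiles, and only three
local operations, which we prove directly.

Several ingredients are due to others. Changing crossings between the two
braids, and assigning half-twists to one braid or the other according to their
sign, are ideas of \cite{lm}. The foliation change, the exchange move and the
vertex count go back to Bennequin \cite{be} and Birman and Menasco
\cite{bm4,bm5}; see also \cite{bf}. Their open book versions, the self-linking
formula and the estimate of $c(\phi,C)$ are due to Ito and Kawamuro
\cite{ik1,ik2,ik3}. Putting an arc into pages is the usual construction of arc
presentations \cite{cr,d}. Apart from standard differential topology, we quote
only the effect of a stabilization on $sl$ and the description of $c(\phi,C)$ as
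a translation number.

Section~\ref{sec:fol} sets up the foliations and the three operations.
Section~\ref{sec:annuli} constructs the annuli, and Section~\ref{sec:proof}
proves Theorem~\ref{theorem:main}. Section~\ref{sec:assumptions} comments on the
assumptions.

\section{Foliations on cobounding annuli}\label{sec:fol}

\subsection{Conventions}

From now on $S$ is planar and all isotopies take place in $N$. Cap each
component of $\partial S-C$ with a once-punctured disc. This identifies $N$,
together with its pages $S_t$ ($t\in\R/\Z$), with the complement of a possibly
empty closed braid $P$ in $S^3$ with axis $C$.

Self-linking numbers are taken in $M$, with respect to a class of Seifert
surfaces that is fixed for $L$ and carried along isotopies. The choice of isotopy
does not matter: $H_2(N)$ is generated by tori around the components of $P$, and
these tori bound in $M$.

Let $\tau$ be an arc in a page from a closed braid to a point of $C$. Take a small
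meridian disc of $C$ at that point, and join it to the braid by a thin
half-twisted ribbon along $\tau$, the \emph{neck}. Pushing the braid across the
resulting disc is a \emph{stabilization along $\tau$}. It is positive or negative
according to the half-twist, and it raises $n$ by one. A positive stabilization
preserves $sl$, and a negative one lowers it by two. Hence
\begin{equation}\label{eqn:stab}
\text{$\mu(\alpha,\beta)$ is unchanged if $\alpha$ is stabilized positively or
$\beta$ negatively.}
\end{equation}

\subsection{Leaves and strips}

Let $\alpha,\beta$ be disjoint closed braids $C$-isotopic to $L$.
\emph{Cobounding annuli} are a disjoint union $A\subset N$ of embedded oriented
annuli, each joining a component of $\alpha$ to a component of $\beta$, with
$\partial A=\alpha\cup(-\beta)$. We write $\mu(A)=\mu(\alpha,\beta)$.

We keep $A$ in general position. Thus $A$ meets $C$ in finitely many
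\emph{elliptic points}, near which it consists of meridian discs, and its
tangencies with the pages are nondegenerate and lie in distinct pages. An
elliptic point has the sign of the intersection of $A$ and $C$. A tangency is
positive if the orientations of $A$ and the page agree there.

A \emph{leaf} is a component of some $A\cap S_t$. It is \emph{regular} if it
contains no tangency. Leaves are oriented so that they leave $\beta$ and the
positive elliptic points, and arrive at $\alpha$ and the negative elliptic points.
A regular leaf that is an arc is called an \emph{s-arc}, an \emph{a-arc} or a
\emph{b-arc} according as $0$, $1$ or $2$ of its ends are elliptic points.

We call $A$ \emph{anchored} if each annulus contains an s-arc. This property
survives small perturbations. We call $A$ \emph{admissible} if it is anchored and
no leaf contains a closed curve. In that case every tangency is a saddle, and the
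leaf through it is a cross whose four \emph{prongs} have distinct ends.

\begin{lemma}\label{lemma:circles}
If $A$ is anchored, there are admissible annuli $A'$ with
$\partial A'=\partial A$ and $|A'\cap C|\le|A\cap C|$.
\end{lemma}

\begin{proof}
Let $c$ be a simple closed curve in a leaf. It misses an s-arc of its annulus, so
it bounds a disc in the interior of $A$. Hence its linking number with
$P\cup\alpha\cup\beta$ in $S^3$ is zero. It also bounds a disc $D$ in the capped
page, and $P\cup\alpha\cup\beta$ crosses that page only positively. So $D$ misses
$P\cup\alpha\cup\beta$. In particular $D$ lies in the uncapped page and contains
no end of a leaf.

Now erase from every page all leaves without ends. The remaining arcs vary by
isotopy and by saddles between two distinct arcs, except at the saddles where an
arc emits or absorbs a circle. At such a saddle the leaf is an arc with a loop
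attached. By the first paragraph, the disc bounded by the loop meets no other
arc. So the arc systems just before and just after the saddle are isotopic
relative to their ends, and we interpolate by this isotopy.

The arcs then sweep out an embedded surface with boundary $\partial A$, in which
no leaf contains a closed curve. Abstractly, it is obtained by cutting $A$ along
the emitted and absorbed circles, keeping the pieces that contain arcs, and
capping them. These circles bound discs in $A$, so the result consists of
anchored annuli and spheres. Discard the spheres.
\end{proof}

Let $e_\pm$ and $h_\pm$ be the numbers of elliptic points and of saddles of each
sign.

\begin{lemma}\label{lemma:formula}
If $A$ is admissible, then each annulus has as many saddles as elliptic points,
and
\[ n(\alpha)-n(\beta)=e_+-e_-,\qquad \mu(A)=n(\alpha)+n(\beta)-(h_+-h_-). \]
\end{lemma}

\begin{proof}
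The first assertion is the Poincar\'e--Hopf theorem for a vector field $X$
directing the leaves. The first equality counts the ends of the leaves in a page.

For the second we compute as in \cite{be,ik1}. The contact structure is
homotopic, through plane fields transverse to $\partial A$, to a plane field
$\eta$ that is tangent to the pages outside a thin tube about $B$, contains the
radial direction inside the tube, and is meridional along $B$. Then $X$ is a
section of $\eta|_A$. The framings it gives to $\alpha$ and $\beta$ correspond
under the isotopy across $A$. Therefore $sl(\beta)-sl(\alpha)$ is the algebraic
number of zeros of this section. Each zero counts as its index times its sign, so
$sl(\beta)-sl(\alpha)=(e_+-e_-)-(h_+-h_-)$. Substitute this into the definition
of $\mu$.
\end{proof}

Let $A$ be admissible, and consider an annulus that meets $C$. It contains a
saddle, so its regular leaves fall into maximal families parametrized by open
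intervals. We call these families \emph{strips}, of type s, a or b. At each end
of a strip the leaves converge to two adjacent prongs of a saddle. The other two
prongs lie on one side of the limiting arc, and we say that the saddle
\emph{lies on that side} of the strip.

The strips with an end at an elliptic point $v$ follow one another cyclically,
and we distinguish left from right by walking away from $v$. If $a$ of them are
a-strips and $b$ are b-strips, $v$ has \emph{type} $(a,b)$. Two facts follow from
the local model $t=xy$ of a saddle.
\begin{itemize}
\item[(S1)] Consecutive strips at $v$ share the prong from $v$ to a saddle and
then turn in opposite directions. So the saddle lies to the left of one and to
the right of the other. The far end of the leaf changes at the saddle, while it is
constant along a b-strip. Hence type $(0,1)$ does not occur.
\item[(S2)] The saddles at the two ends of a strip have the same sign if and only
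if they lie on opposite sides of it. Indeed, the positive normal of $A$ points
away from a positive saddle just before it and towards it just after. For a
negative saddle the reverse holds.
\end{itemize}

\begin{lemma}\label{lemma:count}
If $A$ is admissible and meets $C$, some elliptic point has type $(a,b)$ with
$2a+b\le3$.
\end{lemma}

\begin{proof}
Take an annulus with $V>0$ elliptic points, and hence $V$ saddles. A saddle has
four corners and a strip has two ends, so there are $2V$ strips. In the sum of
$2a+b$ over the elliptic points, each a-strip and each b-strip contributes $2$,
and each s-strip contributes $0$. There is at least one s-strip, so the sum is
less than $4V$.
\end{proof}

\subsection{Three operations}

In this subsection $A$ is admissible. We call $A$ \emph{reducible} if there are
anchored annuli $A'$, between closed braids $C$-isotopic to $L$, such that
$|A'\cap C|<|A\cap C|$ and $\mu(A')\le\mu(A)$.

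\begin{lemma}[Foliation change]\label{lemma:change}
Let $v$ have type $(a,b)$, and suppose that some b-strip at $v$ has saddles of the
same sign at its ends. Then $A$ is isotopic to admissible annuli, with the same
elliptic points and the same $\mu$, in which $v$ has type $(a,b-1)$.
\end{lemma}

\begin{proof}
Let the strip consist of arcs $b_t$ from $v$ to $v'$, for $t_1<t<t_2$, with
saddles $h_1,h_2$ at its ends. By (S1) we have $t_2-t_1<1$, and by (S2) the
saddles lie on opposite sides.

Let $\omega_t$ be an arc that starts on $C$ beside $v$, follows $b_t$ on the side
of $h_2$, crosses it at one point, and follows it on the side of $h_1$ back to
$C$. Place the crossing between $h_1$ and $v'$ at time $t_1$, and between $v$ and
$h_2$ at time $t_2$. Then $\omega_t$ avoids the other prongs of both saddles. So
the family extends over an interval $J$ slightly larger than $[t_1,t_2]$, with
each $\omega_t$ meeting $A$ transversely in one point. Choose a product structure
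$S\times J$ in which $\omega_t=\omega$ is constant and $A$ is vertical near
$\omega\times J$. Since $S$ is planar, $\omega$ divides it into two parts
$X\ni v$ and $Y\ni v'$. The saddle $h_1$ lies over $X$, and $h_2$ over $Y$.

Reparametrize $J$ separately over $X$ and over $Y$, interpolating near $\omega$,
so that $h_2$ comes before $h_1$ and the saddles remain in distinct pages. This
moves $\partial A$ by a braid isotopy and creates no tangency. It creates no
closed curve in a leaf, since a new one would have to cross $\omega$ twice. For
$J$ close to $[t_1,t_2]$, each annulus has an s-arc missing $\omega\times J$, and
that s-arc survives.

Now follow the leaf from $v$ during $J$. Before $h_1$ it stays in $X$. After
$h_1$ it runs to $\omega$ and continues along the arc in $Y$ that starts there.
That arc meets no further saddle, because $h_2$ has already occurred. So the leaf
passes one saddle during $J$ instead of two, and nothing has changed outside $J$.
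\end{proof}

\begin{lemma}[Trimming]\label{lemma:trim}
Suppose that $v$ has type $(1,0)$, or has type $(1,1)$ with saddles of opposite
signs. Then $A$ is reducible.
\end{lemma}

\begin{proof}
Say $v$ is positive; otherwise use $\beta$ and incoming prongs below. The closure
of the union of the strips at $v$ is a disc $D$. It is bounded by an arc of
$\alpha$ and by the outgoing prongs of the one or two saddles. For type $(1,1)$,
two of these prongs meet at the negative end $v'$ of the b-strip.

No leaf exits $D$ except through $\alpha$. So $\alpha\cup D$ has a thin
neighbourhood whose frontier $\alpha'$ is transverse to the leaves, and $\alpha'$
is a closed braid isotopic to $\alpha$. Removing this neighbourhood leaves
admissible annuli with fewer elliptic points. Apply Lemma~\ref{lemma:formula}.
For type $(1,0)$, the number $n(\alpha)$ drops by one and $h_+-h_-$ changes by
one. For type $(1,1)$, we have removed $v$, $v'$ and two saddles of opposite
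signs, so neither number changes. In both cases $\mu$ does not increase.
\end{proof}

For the last operation we recall a description of $c(\phi,C)$
\cite[Section 4]{ik2}. Suppose that $S$ is neither a disc nor an annulus.
Compactify the universal cover of $S$ to a disc, using a hyperbolic metric, and
fix a lift $\widetilde C$ of $C$. The part of the boundary circle outside the
closure of $\widetilde C$ can be identified with $\R$ so that a generator of the
deck transformations preserving $\widetilde C$ acts by $x\mapsto x+1$. The lift
$\widetilde\phi$ of $\phi$ that fixes $\widetilde C$ commutes with this
translation, and $|c(\phi,C)|$ is the absolute value of its translation number.
In particular,
\begin{equation}\label{eqn:fdtc}
|\widetilde\phi(x)-x|\le1\ \text{ for some }x\in\R
\quad\Longrightarrow\quad |c(\phi,C)|\le1.
\end{equation}

\begin{lemma}[Exchange move]\label{lemma:exchange}
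Assume {\bf [FDTC]}. If $v$ has type $(0,2)$ with saddles of opposite signs, then
$A$ is reducible.
\end{lemma}

\begin{proof}
Let the strips be $\{b_t\}_{t\in J}$ and $\{b'_t\}_{t\in J'}$. By (S1) and (S2) we
may name them so that both saddles lie to the left of $b_t$ and to the right of
$b'_t$. At either end of $J$, the limits of $b_t$ and $b'_t$ share a prong, after
which the first turns right and the second turns left.

\emph{Step 1: one of the arcs is boundary-parallel in the page.}
This is automatic if $S$ is a disc or an annulus. Otherwise, suppose that neither
is. Lift arcs starting at $v$ from a fixed point of $\widetilde C$, and let
$x\in\R$ be the end of the lift of $b_t$. Let $y,y'\in\R$ be the ends obtained
from $b'_t$ just before and just after $J$. Up to isotopy, these two arcs meet
$b_t$ only at $v$ and lie to its left. Their lifts are therefore trapped between
the lift of $b_t$ and its next translate on the left, so $|y-y'|<1$. The monodromy
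carries one of $y,y'$ to the other. By (\ref{eqn:fdtc}), this contradicts
{\bf [FDTC]}.

In a page through either saddle, the region to the left of $b_t$ contains the
region to the left of $b'_t$, and the region to the right of $b'_t$ contains the
region to the right of $b_t$. So the region to the right of $b_t$ or the region to
the left of $b'_t$ is a disc. The rest of the proof is symmetric in left and
right, and we assume the former.

\emph{Step 2: emptying the disc.}
We enclose the contents of these discs in a ball, and move the ball along $b'_t$
to another place on $C$.

Push $b_t$ slightly to the right. This gives arcs $c_t$ that miss $A$. Since the
saddles lie on the left, they are defined on a closed interval $J_1$ slightly
larger than $J$. Push $b'_t$ slightly to the right as well. This gives arcs $d_t$
that miss $A$, defined on a closed interval $J_2\subset J'$ so large that the
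interiors of $J_1$ and $J_2$ cover $\R/\Z$. We take these arcs with fixed ends and
a common initial point. The arc $c_t$ cuts off a half-disc $R_t$ with a fixed base
$I\subset C$. Where both are defined, $R_t$ meets $d_t$ only at that initial
point.

Extend the family $R_t$ over the remaining values of $t$, keeping this last
property, by shrinking it to a collar of $I$ and expanding it again. Then
$U=\bigcup_tR_t$ is a ball in $N$. The set $A\cap\partial U$ misses $C$ and the
pages over $J_1$. So it lies in a disc $\Omega\subset\partial U-C$ situated over a
closed interval $J_0$ in the interior of $J_2$.

For $t\in J_2$, let $E_t$ be the disc formed by $R_t$ and a thin neighbourhood of
$d_t$. At the far end of $d_t$ it meets $C$ in a short interval $I'$, which misses
$A$. Choose a smooth family of orientation-preserving embeddings
$g_t\colon R_t\to E_t$ that are the identity near $\Omega$ and pull the base $I$
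along $d_t$ onto $I'$. Arrange that $g_t^{-1}(C)=I$, and that on a thin collar of
$I$ all the $g_t$ equal one product map $g^0$ onto a collar of $I'$. As $t$ moves
from $J_0$ towards either end of $J_2$, precompose $g_t$ with an isotopy that
shrinks $R_t$ into the collar and is fixed near $I$. Near the ends of $J_2$, the
map $g_t$ is then a shrinking followed by $g^0$. Use the same description for
$t\notin J_2$.

We obtain an embedding $g\colon U\to N$ that preserves pages and orientation and
is the identity near $\Omega$. Its image misses $A-U$, because $d_t$ and the collar
of $I'$ miss $A$. Put
\[ A'=(A-U)\cup g(A\cap U). \]
This surface is isotopic to $A$. Indeed, let $r_s\colon U\to U$ be an isotopy of
embeddings, fixed near $\Omega$, that shrinks $U$ into the region where $g$ is the
identity. Applying $r_s$ and $g\circ r_s$ to $A\cap U$ gives isotopies from $A$ and
from $A'$ to the same surface. Moreover, the evident map $A\to A'$ preserves pages
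and the signs of saddles. So $A'$ is admissible, its boundary braids have the same
values of $n$ as before, and $\mu(A')=\mu(A)$ by Lemma~\ref{lemma:formula}.

\emph{Step 3: removing two elliptic points.}
For $t\in J$, the disc to the right of $b_t$ now meets $A'$ only in $b_t$. Its
former contents have gone to the collar of $I'$, which lies outside it. Push $A'$
across this disc. This removes the two ends of $b_t$ from $A'\cap C$, while fixing
$\partial A'$ and an s-arc in each annulus.
\end{proof}

\section{Isotopic closed braids stably cobound anchored annuli}\label{sec:annuli}

Let $\alpha,\beta$ be disjoint closed braids. A \emph{band} is an embedded square
$[0,1]^2\subset N$ that meets $\alpha\cup\beta$ exactly in its sides
$\{0\}\times[0,1]\subset\alpha$ and $\{1\}\times[0,1]\subset\beta$, where both
inclusions preserve orientation. Its \emph{core} is $[0,1]\times\{\frac12\}$. An
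arc is \emph{level} if it lies in the interior of a page. A band is \emph{level}
if it is transverse to the pages and all the arcs $[0,1]\times\{s\}$ are level. A
level arc from $\alpha$ to $\beta$ is the core of a thin level band, and any other
band with this core differs from it, up to isotopy, by a number of full twists.

Write $(\alpha,\beta)\to(\alpha',\beta')$ if $\alpha'$ is obtained from $\alpha$ by
braid isotopies and positive stabilizations, and $\beta'$ from $\beta$ by braid
isotopies and negative stabilizations. The two braids may pass through each other
in this process.

\begin{lemma}\label{lemma:band}
Given finitely many disjoint bands between $\alpha$ and $\beta$, there is an
ambient isotopy of $N$ that makes all of them level and carries $(\alpha,\beta)$
to a pair of closed braids $(\alpha',\beta')$ with
$(\alpha,\beta)\to(\alpha',\beta')$.
\end{lemma}

\begin{proof}
\emph{Step 1: the cores.}
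Use cylindrical coordinates $(r,\theta,z)$ on $S^3-\{\infty\}$, with axis $C$ and
pages $\theta=\mathrm{const}$. Project $P\cup\alpha\cup\beta$ and the cores
generically to the $(\theta,z)$-cylinder. Isotope the cores so that their
projections are staircases of short segments, each with $\theta$ constant or with
$z$ constant, the constants being distinct. We may take $\theta$ to be constant at
the ends of the cores and wherever a core crosses $P\cup\alpha\cup\beta$. At a
crossing between cores, we take $\theta$ constant on the branch farther from $C$.
Then nothing lies between $C$ and a segment with $z$ constant. Push each such
segment radially to its point on $C$. Each core becomes a chain
$\delta_0\cup\dots\cup\delta_m$ of arcs in distinct pages, starting on $\alpha$,
with consecutive arcs meeting on $C$.

If $m>0$, stabilize $\alpha$ positively along $\delta_0$. The disc of this
stabilization meets the cores exactly in $\delta_0$ and a short initial segment of
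$\delta_1$. Pushing $\alpha$ across it therefore shortens the chain by one arc.
Repeating this makes every core level.

\emph{Step 2: the twisting.}
We treat one band at a time; the construction stays away from the others. Let
$\delta$ be its core. Write $Q_k$ for the level band on $\delta$ with $k$ full
twists added, so that the given band is some $Q_k$.

In the page of $\delta$, choose an arc $\tau$ from the foot of $\delta$ on
$\alpha$ to $C$, otherwise missing the braids and $\delta$. Let $\alpha^-$ and
$\alpha^+$ be the negative and positive stabilizations of $\alpha$ along a copy of
$\tau$ in a slightly later page. They agree outside the neck. First isotope
$\alpha$ to $\alpha^-$. Then slide $\delta$ forward through level arcs, with its
ends following the braids, until it has just passed the neck. The foot of the new
core $\delta'$ lies on the boundary of the meridian disc. From there $\delta'$ runs
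beside $\tau$ and then follows $\delta$, so it meets the disc of the stabilization
only at its foot. With $Q'_k$ denoting the bands on $\delta'$, we have an isotopy
$(\alpha,\beta,Q_k)\simeq(\alpha^-,\beta,Q'_k)$.

The neck, the meridian disc and the band now form a single ribbon. Changing the
half-twist of the neck from negative to positive inserts a full twist into this
ribbon. Its handedness $\varepsilon=\pm1$ depends only on the sign conventions.
Spinning the meridian disc about the core of the ribbon moves this twist from the
neck into the band. Thus
$(\alpha^+,\beta,Q'_j)\simeq(\alpha^-,\beta,Q'_{j+\varepsilon})$ for all $j$, and
hence
\[ (\alpha,\beta,Q_k)\simeq(\alpha^+,\beta,Q'_{k-\varepsilon}). \]
Now make the same construction at the other end of $\delta$, stabilizing $\beta$
positively and then changing the neck to a negative one. This inserts the opposite
twist, and gives
\[ (\alpha,\beta,Q_k)\simeq(\alpha,\beta^-,Q''_{k+\varepsilon}) \]
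with $\beta^-$ a negative stabilization of $\beta$. If $k\ne0$, one of these two
operations lowers $|k|$. After $|k|$ steps the band is level.
\end{proof}

The next theorem, without the word ``anchored'', is \cite[Proposition 1.1]{lm} for
the disc and is contained in \cite[Theorem 3.1]{i} in general.

\begin{theorem}\label{theorem:annuli}
If $\alpha$ and $\beta$ are $C$-isotopic closed braids, then
$(\alpha,\beta)\to(\alpha',\beta')$ for some pair $(\alpha',\beta')$ that cobounds
anchored annuli.
\end{theorem}

\begin{proof}
Perturb $\alpha$ off $\beta$. A generic isotopy from $\alpha$ to a parallel copy
of $\beta$ passes through $\beta$ finitely many times. So finitely many crossing
changes between the two links, together with isotopies of the pair, turn
$(\alpha,\beta)$ into a pair of links that cobounds annuli.

Each crossing change inserts a full twist into the two sides of some band. Suppose
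that the pair before the change has been realized by closed braids. Make the band
level by Lemma~\ref{lemma:band}. Inserting the full twist then gives closed braids
again, and changes each of them separately by a braid isotopy only. By induction
we reach closed braids that cobound annuli.

Finally, choose a band inside each annulus and apply Lemma~\ref{lemma:band} once
more. The cores of these bands become s-arcs.
\end{proof}

\section{Proof of the inequality}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
It is enough to prove (\ref{eqn:mu}), since the theorem follows by applying it to
$(\alpha,\beta)$ and to $(\beta,\alpha)$. Suppose that it fails. By
Theorem~\ref{theorem:annuli} and (\ref{eqn:stab}), there are anchored annuli $A$,
between closed braids $C$-isotopic to $L$, with $\mu(A)<2b_C(L)$. Choose them with
$|A\cap C|$ minimal, and call their boundary braids $\alpha,\beta$ again. By
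Lemma~\ref{lemma:circles} we may assume that $A$ is admissible. By minimality it
is not reducible.

If $A$ misses $C$, then by Lemma~\ref{lemma:formula} it has no saddles, and
$\mu(A)=n(\alpha)+n(\beta)\ge2b_C(L)$. This is a contradiction.

So $A$ meets $C$, and Lemma~\ref{lemma:count} gives an elliptic point $v$ with
$2a+b\le3$. Apply Lemma~\ref{lemma:change} at $v$ as long as possible. This keeps
$\mu(A)$, $|A\cap C|$ and the inequality $2a+b\le3$. Afterwards every b-strip at
$v$ has saddles of opposite signs at its ends. Signs cannot alternate around an
odd cycle, so the type of $v$ is $(1,0)$, $(1,1)$ or $(0,2)$. In the first two
cases $A$ is reducible by Lemma~\ref{lemma:trim}, and in the third by
Lemma~\ref{lemma:exchange}. This contradicts minimality.
\end{proof}

\section{The role of the assumptions}\label{sec:assumptions}

Planarity provides the embedding $N\subset S^3$ and makes the arc $\omega$ of
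Lemma~\ref{lemma:change} separate the page. Assumption {\bf [FDTC]} enters only in
Step~1 of Lemma~\ref{lemma:exchange}, and it is not needed there when $S$ is an
annulus. So Theorem~\ref{theorem:main} also holds for annulus pages with arbitrary
monodromy. We make no claim about dropping {\bf [FDTC]} for other pages.

\begin{remark}
Example 6.1 in the arXiv version of \cite{i} is presented as a counterexample with
annulus pages and $c(\phi,C)=-1$, but its two braids are not $C$-isotopic. They
arise from two closed $1$-braids in $S^3$ with different self-linking numbers, each
stabilized once along the other binding component $C'$. In that open book a closed
$1$-braid is determined up to braid isotopy by its linking number with $C'$. So the
two linking numbers differ, and each stabilization adds one to them. The resulting
braids are therefore not isotopic in the complement of $C'$.
\end{remark}

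\end{document}
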